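\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools,microtype}
\usepackage{hyperref}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Short proofs of fractional fragility rates\\ of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Sereni proved that from any planar graph one can delete a
random set of vertices, containing each vertex with probability at most~$1/a$,
so that the remainder has treedepth~$O(a^3\log a)$. For maximum degree at
most~$\Delta\ge3$, they also obtained components of order at
most~$(\Delta-1)^{a+O(\sqrt a)}$. We give short proofs of both statements.
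The first uses neither product structure nor chordal graphs, and the second
improves the exponent to~$a+O(\log a)$.
\end{abstract}

Run a breadth-first search in a planar graph and delete every $a$-th layer,
starting at a random one. Each vertex is deleted with probability~$1/a$, and
what is left has treewidth~$O(a)$. This is the basis of Baker's approximation
schemes~\cite{baker}. One may ask for more, namely that what is left has small
treedepth or even small components.

The following terminology serves to state such results. A random set of
vertices is \emph{$\varepsilon$-thin} if no vertex belongs to it with
probability greater than~$\varepsilon$. Given a graph parameter~$f$, a class
of graphs is \emph{fractionally $f$-fragile at rate~$r$} if, for each
integer~$a\ge1$, each graph~$G$ in the class has a $(1/a)$-thin random set~$X$
all of whose outcomes satisfy $f(G-X)\le r(a)$. Fractional fragility was
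introduced by Dvo\v{r}\'ak~\cite{dvorak}. The parameters we consider are the
treewidth~$\tw$, the treedepth~$\td$, and the largest order of a component,
denoted by~$\star$.

The main result of Dvo\v{r}\'ak and Sereni~\cite{ds} has two parts. Planar
graphs of maximum degree at most~$\Delta\ge3$ are fractionally $\star$-fragile
at rate~$(\Delta-1)^{a+O(\sqrt a)}$, and all planar graphs are fractionally
$\td$-fragile at rate $384a^3(3+\lceil\log_2a\rceil)$. By separate
constructions, which we do not revisit, they gave the lower
bounds~$(\Delta-1)^{a-3}$ and~$\Omega(a^2\log a)$.

Their proof of the first part builds a tree partition with two kinds of nodes
and controls how often and how widely it branches. Their proof of the second
part passes from paths to outerplanar graphs to planar chordal graphs, and
then applies the planar product structure theorem of Dujmovi\'c \emph{et
al.}~\cite{product}. Another proof of the second part follows from the general
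framework for minor-closed classes of Hodor, La, Micek and
Rambaud~\cite{hlmr}. They obtain the rate~$O(ka^2\log a)$ for planar graphs of
treewidth less than~$k$, which can be combined with Baker's argument.

We prove both parts directly. Apart from textbook facts, we rely only on the
classical bound on the treewidth of a planar graph in terms of its radius.
Section~\ref{sec-prelim} recalls this bound and a standard separator lemma.

In Section~\ref{sec-size}, we obtain the rate $144a(a+1)^2(\Delta-1)^{a+1}$
for the component size (Theorem~\ref{thm-size}). For fixed~$\Delta$, this is
within a factor~$O(a^3)$ of the lower bound. The proof is a breadth-first
search in which every layer is enlarged by a separator that is much smaller
than the layer.

In Section~\ref{sec-td}, we obtain the rate $180a^3(3+2\lceil\log_2a\rceil)$
for the treedepth (Theorem~\ref{thm-td}). In~\cite{ds}, product structure is
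needed to divide the graph into parts of size~$O(a)$, whose vertices are then
eliminated one at a time. Our starting point is that in a graph of
treewidth~$O(a)$, any set of size polynomial in~$a$ can be eliminated at a
cost of only~$O(a\log a)$ in treedepth. We can therefore use a more elementary
partition, into paths of unbounded length, which can be removed in~$O(a^2)$
rounds once a thin set is deleted. In each round we shorten the current path
by cutting its entire component at intervals of about~$a^4$. These cuts are
so sparse that a union bound over all the rounds suffices.

\section{Preliminaries}\label{sec-prelim}

Everything in this section is standard. Graphs are finite and simple, and
$a$, $b$, $k$ and~$m$ denote positive integers. Two disjoint subgraphs are
\emph{adjacent} if some edge joins them.

An assertion about~$G-X$ for a random set~$X$ is meant to hold for every
outcome. Thin sets can be chosen in each component of a graph separately. They
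can also be chosen in succession: if~$X$ is $\varepsilon$-thin and~$Y$ is
$\delta$-thin conditionally on each outcome of~$X$, then~$X\cup Y$ is
$(\varepsilon+\delta)$-thin.

\subsection{Layerings and planar graphs}

A \emph{layering} of a graph is a partition of its vertices into possibly
empty \emph{layers} $L_0,L_1,\dotsc$ such that each edge lies within a layer
or joins two consecutive layers. For instance, the distances from a fixed
vertex define a layering of a connected graph. Taking the union of the layers
whose indices lie in a uniformly random residue class modulo~$a$ gives the
following.

\begin{observation}\label{obs-shift}
For every layering of a graph~$G$, there is a $(1/a)$-thin random set~$X$ such
that each component of~$G-X$ lies within~$a-1$ consecutive layers.
\end{observation}

The next theorem goes back to Robertson and Seymour~\cite{rs3} and
Baker~\cite{baker}; see Eppstein~\cite[Lemma~4]{eppstein} for this form.

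\begin{theorem}\label{thm-radius}
If all vertices of a planar graph~$G$ are within distance~$d$ of one vertex,
then $\tw(G)\le3d$.
\end{theorem}

\begin{corollary}\label{cor-baker}
Every planar graph~$G$ has a $(1/a)$-thin random set~$X$ such that
$\tw(G-X)\le3a-3$.
\end{corollary}
\begin{proof}
Assume that~$G$ is connected, and apply Observation~\ref{obs-shift} to the
layering by distance from a vertex. Given a component of~$G-X$, contract the
layers preceding it, if any, to one vertex, and delete the layers following
it. The resulting planar graph contains the component and has radius at
most~$a-1$, so Theorem~\ref{thm-radius} applies.
\end{proof}

\subsection{Separators and treedepth}

We use the following form of the separator property of tree
decompositions~\cite{rs2}.

\begin{lemma}\label{lemma-sep}
If $\tw(G)<k$ and $W\subseteq V(G)$, then there is a set~$S$ of at most
$k\lfloor|W|/m\rfloor$ vertices such that each component of~$G-S$ contains
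fewer than~$m$ vertices of~$W$.
\end{lemma}
\begin{proof}
We use induction on~$|W|$. If $|W|<m$, take $S=\varnothing$. Otherwise, root a
tree decomposition with bags of size at most~$k$. Choose a deepest node such
that the union~$U$ of the bags in its subtree contains at least~$m$ vertices
of~$W$, and let~$B$ be its bag. A component of~$G-B$ that meets~$U$ is covered
by the bags in the subtree of one child, so it has fewer than~$m$ vertices
of~$W$. Hence it suffices to add~$B$ to the set given by induction for~$G-U$
and~$W\setminus U$.
\end{proof}

The \emph{treedepth} of~$G$ is the least number of levels in a rooted forest
on~$V(G)$ in which every edge of~$G$ joins an ancestor to a descendant. It is
monotone under taking subgraphs, it is the maximum of the treedepths of the
components, and it satisfies $\td(G)\le|S|+\td(G-S)$ for all $S\subseteq
V(G)$. The usual halving argument~\cite{bghk} gives the next bound.

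\begin{corollary}\label{cor-halve}
Let $\tw(G)<k$, let $W\subseteq V(G)$ and let $s\ge0$ be an integer. If each
component of~$G$ contains fewer than~$2^s$ vertices of~$W$, then
\[\td(G)\le ks+\td(G-W).\]
\end{corollary}
\begin{proof}
If $s=0$, then~$W$ is empty. Otherwise, assume that~$G$ is connected and apply
Lemma~\ref{lemma-sep} with $m=2^{s-1}$. Then $|S|\le k$, and induction on~$s$
gives $\td(G-S)\le k(s-1)+\td(G-W)$.
\end{proof}

\section{Maximum component size}\label{sec-size}

The idea of alternating between neighborhoods and separators comes from the
construction of tree partitions in the paper of Ding and Oporowski~\cite{do},
where it is credited to a referee; see~\cite{dkkw} for a recent version. It is
also the idea used in~\cite{ds}. What differs here is the choice of~$m$, which
makes the separators so small that their total effect over~$a$ layers is a
constant factor. All layers can then be treated alike.

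\begin{lemma}\label{lemma-size}
Let $\Delta\ge3$. If~$G$ has treewidth less than~$k$ and maximum degree at
most~$\Delta$, then there is a $(1/a)$-thin random set~$X$ such that
$\star(G-X)\le48ak(\Delta-1)^a$.
\end{lemma}
\begin{proof}
We may assume that $a\ge2$ and that~$G$ is connected and has an edge. Set
$m\coloneqq2a\Delta k$ and $G_0\coloneqq G$. For $i=0,1,\dotsc$ and each
component~$C$ of~$G_i$, define two sets. The set~$W_C$ consists of two
adjacent vertices if $i=0$, and otherwise of all vertices of~$C$ with a
neighbor outside~$C$. The set~$S_C$ is given by Lemma~\ref{lemma-sep}
for~$C$, $W_C$ and~$m$, so that
\[|S_C|\le\frac{|W_C|}{2a\Delta}.\]
Let~$L_i$ be the union of the sets $W_C\cup S_C$ over the components~$C$
of~$G_i$, and let $G_{i+1}\coloneqq G_i-L_i$. The sets~$W_C$ are non-empty, so
this process exhausts~$G$. It produces a layering, because a vertex
of~$G_{i+1}$ with a neighbor in~$L_i$ belongs to~$L_{i+1}$.

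Call the components of $C-(W_C\cup S_C)$ the \emph{children} of~$C$, and
let~$D$ be one of them. All neighbors of~$D$ lie in $W_C\cup S_C$. Those not
in~$S_C$ lie in the component of $C-S_C$ containing~$D$, so there are fewer
than~$m$ of them. Thus $|W_D|\le\Delta(m+|S_C|)\le\Delta m+|W_C|/2$. By
induction, $|W_C|\le2\Delta m$ for all~$C$.

Moreover, each vertex of~$W_C$ has a neighbor that lies in no child of~$C$.
Summing over the children~$D$ of~$C$, we get
\[\sum_D|W_D|\le(\Delta-1)|W_C|+\Delta|S_C|\le\lambda|W_C|,
\quad\text{where }\lambda\coloneqq\Delta-1+\frac1{2a}.\]
Iterating, we see that a component~$C$ of~$G_i$ has at most
$2\lambda^j|W_C|\le4\Delta m\lambda^j$ vertices in~$L_{i+j}$.

Now take~$X$ from Observation~\ref{obs-shift}. A component of~$G-X$ whose
first layer is~$L_i$ lies in a single component of~$G_i$, and so its order is
at most
\[4\Delta m\sum_{j=0}^{a-2}\lambda^j\le16ak\Delta^2\lambda^{a-2}
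\le48ak(\Delta-1)^a.\]
Here we used $2\le\lambda\le(1+\frac1{4a})(\Delta-1)$, as well as
$(1+\frac1{4a})^a<\frac43$ and $\Delta\le\frac32(\Delta-1)$.
\end{proof}

\begin{theorem}\label{thm-size}
Planar graphs of maximum degree at most~$\Delta$, where $\Delta\ge3$, are
fractionally $\star$-fragile at rate
\[r(a)=144a(a+1)^2(\Delta-1)^{a+1}=(\Delta-1)^{a+O(\log a)}.\]
\end{theorem}
\begin{proof}
By Corollary~\ref{cor-baker}, deleting a $\frac1{a(a+1)}$-thin set makes the
treewidth less than $3a(a+1)$. Apply Lemma~\ref{lemma-size} to the remainder,
with~$a+1$ in place of~$a$. Each vertex is deleted with probability at most
$\frac1{a(a+1)}+\frac1{a+1}=\frac1a$.
\end{proof}

\section{Treedepth}\label{sec-td}

A \emph{geodesic} of a graph is a shortest path between two of its vertices,
which may coincide. To bound weak coloring numbers, van den Heuvel, Ossona de
Mendez, Quiroz, Rabinovich and Siebertz~\cite{hoqrs} showed that a plane
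triangulation can be dismantled by removing one geodesic of the remaining
graph at a time, so that no remaining component is ever adjacent to more than
two of the removed paths. We use their construction, and give a short proof
that needs no triangulation. A single step is as follows.

\begin{lemma}\label{lemma-step}
Let~$G$ be a connected plane graph and~$C$ a connected induced subgraph such
that~$G-C$ is connected. Let~$A$ and~$B$ be disjoint paths in~$G-C$, both
adjacent to~$C$, that together contain all neighbors of~$C$. Then~$C$ has a
geodesic~$P$ adjacent to~$A$ such that no component of~$C-P$ is adjacent to
both~$A$ and~$B$.
\end{lemma}
\begin{proof}
The edges leaving~$C$ form a minimal edge cut, and hence a cycle in the dual
graph~\cite[Section~4.6]{diestel}. Along this cycle, we switch at least twice
between edges ending in~$A$ and edges ending in~$B$. So there are distinct
faces~$f_1$ and~$f_2$, each incident with an edge of each kind. Let~$x_i$ be
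the end in~$C$ of an edge from~$C$ to~$A$ incident with~$f_i$, and let~$P$ be
a shortest path in~$C$ from~$x_1$ to~$x_2$.

Draw a new vertex~$z_i$ in~$f_i$ and join it to all vertices incident
with~$f_i$. Suppose that a component~$D$ of~$C-P$ is adjacent to both~$A$
and~$B$. It is also adjacent to~$P$, since~$C$ is connected. Then each of
$z_1,z_2,D$ is adjacent to each of $A,B,P$, which gives a $K_{3,3}$~minor in a
planar graph, a contradiction.
\end{proof}

As we repeat this step, we attach two counters to each path. They are an
explicit form of the two nested layerings used in~\cite{ds} for graphs of
treewidth two.

\begin{lemma}\label{lemma-paths}
The vertices of a connected planar graph~$G$ can be partitioned into paths
$P_1,\dotsc,P_n$, with integers~$d_i$ and~$e_i$ assigned to~$P_i$, so that the
following holds for each~$i$. If~$C_i$ is the component of
$G-(P_1\cup\dotsb\cup P_{i-1})$ containing~$P_i$, then
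\begin{itemize}
\item[(i)] $P_i$ is a geodesic of~$C_i$; and
\item[(ii)] whenever $j<i$ and~$P_j$ is adjacent to~$C_i$, either $d_j=d_i-1$
or $(d_j,e_j)=(d_i,e_i-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let~$P_1$ be a single vertex, with $d_1=e_1=0$. We maintain the invariant that
the chosen paths together induce a connected graph, and that each component of
the rest is adjacent to at most two of them, whose $d$-values differ by at
most one.

Suppose that $P_1,\dotsc,P_{i-1}$ are chosen, and let~$C_i$ be a component of
the rest. Every such component is adjacent to a chosen path, so~$G-C_i$ is
connected. Let~$P_g$ and~$P_h$ be the paths adjacent to~$C_i$, where $d_g\le
d_h$, and $g=h$ if there is only one. If $g=h$, let~$P_i$ be a single vertex
of~$C_i$ adjacent to~$P_g$. Otherwise, take~$P_i$ from Lemma~\ref{lemma-step}
with $A=P_g$ and $B=P_h$. Set
\[d_i\coloneqq d_g+1\qquad\text{and}\qquad e_i\coloneqq e_h+1.\]
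Since $d_h\in\{d_i-1,d_i\}$, condition~(ii) holds. The invariant is preserved,
because~$P_i$ is adjacent to~$P_g$ and each component of~$C_i-P_i$ is adjacent
only to~$P_i$ and to at most one path in $\{P_g,P_h\}$.
\end{proof}

A \emph{layered ranking} of a graph is an assignment of linearly ordered
colors to its vertices such that every connected subgraph~$H$ has a layering
in which the vertices of the smallest color present in~$H$ lie in distinct
layers. This relaxes the usual notion of a vertex ranking, where the extreme
color must appear only once in~$H$. Reducing the counters modulo~$b+1$ yields
a layered ranking.

\begin{lemma}\label{lemma-rank}
Every planar graph~$G$ has a $\frac2{b+1}$-thin random set~$Y$ such that~$G-Y$
has a layered ranking with at most~$b^2$ colors.
\end{lemma}
\begin{proof}
Assume that~$G$ is connected, and apply Lemma~\ref{lemma-paths}. Choose
$\alpha\in\{0,\dotsc,b\}$ uniformly at random, and give all vertices of~$P_i$
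the color
\[\bigl((d_i+\alpha)\bmod(b+1),\ (e_i+\alpha)\bmod(b+1)\bigr)
\in\{0,\dotsc,b\}^2.\]
Order the colors lexicographically. The set~$Y$ of vertices whose color has a
zero coordinate is $\frac2{b+1}$-thin, and at most~$b^2$ colors appear
outside~$Y$.

Let~$H$ be a connected subgraph of~$G-Y$ and let~$P_h$ be the first path that
meets~$H$, so that $H\subseteq C_h$. Suppose that a later path~$P_i$ also
meets~$H$. Then~$H$ meets~$C_i$ without being contained in it, so~$H$ meets a
path~$P_j$ with $j<i$ that is adjacent to~$C_i$. Both coordinates of the color
of~$P_i$ are non-zero, so by~(ii), the color of~$P_j$ is smaller than that
of~$P_i$. It follows that all vertices of~$H$ of the smallest color lie
on~$P_h$. By~(i), they are in distinct layers when~$H$ is layered by the
distance in~$C_h$ from an end of~$P_h$.
\end{proof}

It remains to pass from a layered ranking to treedepth. This step does not use
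planarity.

\begin{lemma}\label{lemma-td}
Let $s,t\ge0$ be integers. If $\tw(G)<k$ and~$G$ has a layered ranking with at
most~$t$ colors, then there is a $(t/2^s)$-thin random set~$Z$ such that
$\td(G-Z)\le kst$.
\end{lemma}
\begin{proof}
We use induction on~$t$. If $t=0$, then~$G$ has no vertices. Otherwise, assume
that~$G$ is connected, and let~$W$ be the set of vertices of the smallest
color. They lie in distinct layers of some layering, so
Observation~\ref{obs-shift} gives a $2^{-s}$-thin set~$Z_1$ such that each
component of~$G-Z_1$ contains fewer than~$2^s$ vertices of~$W$. The induction
hypothesis for~$G-W$ gives a $\bigl((t-1)/2^s\bigr)$-thin set~$Z_2$ with
$\td(G-W-Z_2)\le ks(t-1)$. Let $Z\coloneqq Z_1\cup Z_2$. By
Corollary~\ref{cor-halve},
\[\td(G-Z)\le ks+\td(G-Z-W)\le kst.\qedhere\]
\end{proof}

\begin{theorem}\label{thm-td}
Planar graphs are fractionally $\td$-fragile at rate
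\[r(a)=180a^3(3+2\lceil\log_2a\rceil).\]
\end{theorem}
\begin{proof}
Let~$G$ be planar. Corollary~\ref{cor-baker} gives a $\frac1{3a+1}$-thin
set~$X$ with $\tw(G-X)\le9a$. Lemma~\ref{lemma-rank} with $b=3a$ gives a
$\frac2{3a+1}$-thin set~$Y$ such that $G-X-Y$ has a layered ranking with at
most~$9a^2$ colors. Apply Lemma~\ref{lemma-td} to this graph with
\[k\coloneqq10a,\qquad t\coloneqq9a^2,\qquad s\coloneqq6+4\lceil\log_2a\rceil\]
to obtain~$Z$. Then $\td(G-X-Y-Z)\le kst=r(a)$, and each vertex is deleted
with probability at most
\[\frac3{3a+1}+\frac{9a^2}{64a^4}\le\frac3{3a+1}+\frac1{a(3a+1)}=\frac1a.
\qedhere\]
\end{proof}

For planar graphs of treewidth less than~$k$, the set~$X$ is not needed, and
the same proof gives the rate~$O(ka^2\log a)$ of Hodor \emph{et
al.}~\cite{hlmr}. This includes the rate~$O(a^2\log a)$ for planar chordal
graphs from~\cite{ds}. For general planar graphs, the argument does not narrow
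the gap between~$\Omega(a^2\log a)$ and~$O(a^3\log a)$, which to our knowledge
remains open.

\end{document}
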